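\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Dyson's rank, mock theta functions, and Newman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman conjectured that the partition function meets every residue class infinitely often, and Choi has recently proved this for all moduli prime to $6$. We prove the same statement for Ramanujan's mock theta functions $f(q)$ and $\omega(q)$. More strongly, for every modulus prime to $6$, we show that the numbers of partitions of $n$ with even rank and with odd rank lie in any two prescribed classes for infinitely many $n$.
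\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $p(n)$ count the \emph{partitions} of $n$, that is, the ways of writing $n$ as an unordered sum of positive integers. Ramanujan's congruences
\[
p(5n+4)\equiv 0 \pmod 5,\qquad p(7n+5)\equiv 0\pmod 7,\qquad p(11n+6)\equiv 0\pmod{11}
\]
single out the residue class $0$. Newman \cite{Ne} conjectured that for every $M\geq1$, each class modulo $M$ contains $p(n)$ for infinitely many $n$. Ahlgren and Boylan \cite{AB} proved this for powers of primes $\ell\geq5$. Composite moduli are harder, since one needs a value of $p(n)$ which can be controlled at all primes dividing $M$ at once. Choi \cite{Ch} has now overcome this difficulty for all $M$ prime to $6$.

To account for the first two of Ramanujan's congruences, Dyson \cite{Dy} sorted partitions by their \emph{rank}, the largest part minus the number of parts. Write $N(r,t;n)$ for the number of partitions of $n$ with rank congruent to $r$ modulo $t$. The case $t=2$ leads to the first of Ramanujan's mock theta functions,
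\[
f(q):=\sum_{n\geq0}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}=\sum_{n\geq0}\alpha(n)q^n ,
\]
for we have
\begin{equation}\label{evenodd}
N(0,2;n)=\frac{p(n)+\alpha(n)}2,\qquad N(1,2;n)=\frac{p(n)-\alpha(n)}2 .
\end{equation}
Its companion under modular transformations is
\[
\omega(q):=\sum_{n\geq0}\frac{q^{2n(n+1)}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}=\sum_{n\geq0}\beta(n)q^n .
\]
Zwegers \cite{Zw} completed these series to weak Maass forms. Such completions have since produced congruences of Ramanujan type, for instance for ranks \cite{BrO} and for $\omega(q)$ \cite{GP}; see also \cite{BO2}.

Here we consider Newman's question for these functions. Our main result says that, for moduli prime to $6$, the two counts in \eqref{evenodd} can be prescribed independently.

\begin{theorem}\label{main}
Let $M$ be a positive integer prime to $6$, and let $r_0,r_1$ be any integers. Then, as $x\to\infty$,
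\[
\#\{n\leq x:\ N(0,2;n)\equiv r_0 \text{ and } N(1,2;n)\equiv r_1 \pmod M\}\gg_M\frac{\sqrt x}{\log x}.
\]
\end{theorem}

Adding the two congruences recovers Choi's theorem. Subtracting them gives the following.

\begin{corollary}
If $M$ is prime to $6$, then the coefficients of $f(q)$ lie in every residue class modulo $M$ infinitely often.
\end{corollary}

\begin{theorem}\label{omega}
Let $M$ be a positive integer prime to $6$, and let $r$ be any integer. Then, as $x\to\infty$,
\[
\#\{n\leq x:\ \beta(n)\equiv r\pmod M\}\gg_M\frac{\sqrt x}{\log x}.
\]
\end{theorem}

\noindent\emph{Three remarks.}

\noindent 1) Conjugation of partitions shows that $N(1,2;n)$ is even, so Theorem \ref{main} fails for even $M$. We prove nothing when $3\mid M$, where even the case of $p(n)$ is open, and we do not treat ranks modulo $t>2$.

\noindent 2) We take several things from \cite{Ch}: the $\ell$-adic modularity of the relevant series for $p(n)$, the use of supersingular points and theta cycles to prove non-vanishing, the independence of the Galois representations for different $\ell$, and the idea of obtaining scalar multipliers from the identity and from inertia.

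\noindent 3) Two further problems arise here. First, we must use indices divisible by $\ell^2$, where twisting does not remove the non-holomorphic part of the Maass form. We work instead with the norm of a Borcherds product along the canonical lift of Frobenius. Second, the values $p(n)$ and $\alpha(n)$ must be made non-zero together, and then moved separately, modulo the \emph{same} prime. For $\ell\geq13$ we use the difference of their weights, which is visible on inertia at $\ell$. For Ramanujan's primes $5$, $7$ and $11$ we compare the images of Galois representations.

\smallskip
Section \ref{forms} attaches a meromorphic modular form to each of $p$, $f$ and $\omega$, and Section \ref{adic} establishes their $\ell$-adic properties. In Section \ref{galois} we reduce both theorems to a question about one prime at a time, and we prove Theorem \ref{omega}. The proof of Theorem \ref{main} occupies Sections \ref{large} and \ref{small}.

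\section{Three meromorphic modular forms}\label{forms}

Put $q:=e^{2\pi iz}$ and $\theta:=q\,d/dq$. We write $a_n(h)$ for the $n$th coefficient of a series $h$, and $T_n$, $U_n$ for the usual Hecke operators. The curve $X:=X_0(6)$ has genus zero and no elliptic points. The Atkin--Lehner involutions $w_2,w_3,w_6$ each fix two points, which are CM points of discriminant $-8,-12,-24$ respectively. By the \emph{signs} of a form we mean its eigenvalues under $w_2$ and $w_3$. Define
\begin{gather*}
\xi:=\left(\frac{\eta(z)\eta(2z)}{\eta(3z)\eta(6z)}\right)^4,\qquad Y:=\xi-\frac{81}{\xi},\qquad D:=\bigl(\eta(z)\eta(2z)\eta(3z)\eta(6z)\bigr)^2,\\
J:=\xi+4+\frac{81}{\xi}=q^{-1}+79q+352q^2+1431q^3+4160q^4+\cdots,\\
\E_2:=\tfrac16\bigl(-E_2(z)-2E_2(2z)+3E_2(3z)+6E_2(6z)\bigr),\\
\E_4:=\tfrac1{24}\bigl(E_4(z)-4E_4(2z)-9E_4(3z)+36E_4(6z)\bigr).
\end{gather*}
The function $J$ has degree $4$ and is a Hauptmodul for $X/\langle w_2,w_3\rangle$. The zeros of $Y$ are the fixed points of $w_3$ and $w_6$, where $J=-14$ and $J=22$ respectively. The weight $4$ form $D$ vanishes only at the cusps. The form $\E_2$ has signs $(+,-)$, and its zeros are the fixed points of $w_2$. The form $\E_4$ has signs $(-,-)$, and its zeros are the fixed points of $w_2$ and $w_3$. All these zeros are simple, and
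\begin{equation}\label{squares}
\E_2^2=D\,(J+10),\qquad \E_4^2=D^2(J+10)(J+14).
\end{equation}
The Heegner points of discriminant $\Delta$ are the points of $X$ given by the roots of $Az^2+Bz+C$, where $A>0$, $6\mid A$ and $B^2-4AC=\Delta$. For $\Delta=-8$ they are the two zeros of $\E_2$. For $\Delta=-23$ they are the twelve zeros of
\[
H(J):=J^3+13J^2-274J-4265
\]
(see \cite{LZ}).

We treat three cases in parallel, labelled $p$, $f$ and $\omega$. For $m$ prime to $6$ the data are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 &\lambda&\Delta&\psi(m)&c(m)\\ \hline
p&-1&-23&\leg{12}{m}&p\bigl((23m^2+1)/24\bigr)\\
f&0&-23&\leg m3&\alpha\bigl((23m^2+1)/24\bigr)\\
\omega&0&-8&\leg m3&\beta\bigl(2(m^2-1)/3\bigr)
\end{array}
\]
We attach the label as a subscript when needed. Put $\chi:=\leg{\Delta}{\cdot}$ and $b(m):=\psi(m)c(m)$. We extend $b$ to all $m\geq1$. If $3\mid m$, then $b(m):=0$. If $m$ is even and prime to $3$, then $b_p(m):=0$, the value $b_\omega(m)$ is given by the same formula as before, and $b_f(m):=\mp4\beta((23m^2-8)/12)$, with the minus sign for $m\equiv2,4\pmod{12}$. Finally, let
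\[
L:=\sum_{d,m\geq1}\chi(d)d^{\lambda-1}b(m)q^{dm},\qquad \Phi:=\theta^{1-2\lambda}L\in q\Z[[q]].
\]
Thus
\begin{equation}\label{expansions}
\begin{split}
\Phi_p&=q+2q^2+3q^3+4q^4-196880q^5+6q^6+\cdots,\\
\Phi_f&=q-111q^2+q^3-16719q^4+264q^5+\cdots .
\end{split}
\end{equation}

We quote two results. L\"obrich and Schwagenscheidt \cite[Proposition 1.7]{LS} (see also \cite[\S3.2]{Ch}) prove that $\Phi_p$ is the expansion of the weight $4$ meromorphic modular form
\[
\frac1{4\pi^2}\sum_{\substack{A>0,\ 6\mid A\\ B^2-4AC=-23}}\leg{12}{B}(Az^2+Bz+C)^{-2}.
\]
In the cases $f$ and $\omega$, put $\gamma_f:=\sqrt{-23}$, $\gamma_\omega:=4\sqrt{-8}$, and
\[
\Psi:=\exp(\gamma L).
\]
By the evaluation of Gauss sums, $\Psi^{\pm1}$ is the twisted Borcherds product of discriminant $\Delta$ attached to Zwegers' Maass form. By Bruinier and Ono \cite[Theorem 6.1 and \S8.2]{BO1}, it is a meromorphic form of weight $0$ on $\Gamma_0(6)$ with a unitary character. Its divisor is supported on the Heegner points of discriminant $\Delta$, with multiplicities proportional to $\leg B3$. As $X$ has genus zero, the maximum principle shows that $\Psi$ is a rational function on $X$. Its $q$-expansion shows that it is defined over $\Q(\sqrt\Delta)$. Hence $\Phi=\theta\Psi/(\gamma\Psi)$ has weight $2$, has simple poles, and vanishes at the cusps.

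\begin{lemma}\label{explicit}
We have
\[
\Phi_p=\E_4\frac{C_p(J)}{H(J)^2},\qquad \Phi_f=\E_2\frac{C_f(J)}{H(J)},\qquad \Phi_\omega=\frac{D}{\E_2},
\]
where $C_f(J):=J^2-102J-1249$ and
\[
C_p(J):=J^5+18J^4-475J^3-10738J^2-159876J-1590680 .
\]
\end{lemma}

\begin{proof}
The involution $w_2$ negates $B$ modulo $4$ and fixes it modulo $3$, and $w_3$ does the opposite. So $\Phi_p$ has signs $(-,-)$ and $\Phi_f$ has signs $(+,-)$. The functions $\Phi_pH(J)^2/\E_4$ and $\Phi_fH(J)/\E_2$ are therefore invariant under both involutions. Away from the cusps they have at most simple poles, at fixed points, and an invariant function cannot have such a pole. They are thus polynomials in $J$, of degrees $5$ and $2$, which are determined by \eqref{expansions}. Lastly, $\Phi_\omega\E_2$ is a normalized cusp form of weight $4$, so it equals $D$.
\end{proof}

\section{$\ell$-adic properties}\label{adic}

Let $\ell\geq5$ be prime. We recall some facts from \cite{Ka1,Ka2,Se2}. The curve $X=X_1(6)$ has good reduction at $\ell$. The Hasse invariant is the reduction of $E_{\ell-1}$. It has $q$-expansion $1$, and its zeros, all simple, are the $\ell-1$ supersingular points.

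Call a series in $\Z_\ell[[q]]$ an \emph{$\ell$-adic form of weight $k_0$} if for every $a$ it is congruent modulo $\ell^a$ to a form in $M_k(\Gamma_0(6))$ with $k\equiv k_0\pmod{\varphi(\ell^a)}$. This holds for any form of weight $k_0$ which is analytic on the ordinary locus and has its $q$-expansion in $\Z_\ell[[q]]$. The operator $U_\ell$ preserves $\ell$-adic forms of a given weight, and $\theta$ raises the weight by $2$.

The filtration $\fil(h)$ of a form modulo $\ell$ is the least weight in which its $q$-expansion occurs. We have $\fil(\theta h)\leq\fil(h)+\ell+1$, with equality if and only if $\ell\nmid\fil(h)$, and $\theta h$ is cuspidal.

Let $\mathcal P$ be the set of primes $\ell\geq13$ if $\Delta=-23$, and the set of primes $\ell\geq5$ with $\chi(\ell)=1$ if $\Delta=-8$. Every prime $\ell\geq5$ outside $\mathcal P$ is inert in $\Q(\sqrt\Delta)$. Define
\[
g_0:=\sum_{\ell\nmid dm}\chi(d)d^{\lambda-1}b(m)q^{dm},\qquad
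g_j:=\sum_{\ell\nmid d}\ \sum_{m\geq1}\chi(d)d^{\lambda-1}b(\ell^jm)q^{dm}\quad(j\geq1).
\]
Then $g_j|U_\ell=g_{j+1}$ for $j\geq1$, and
\begin{equation}\label{LU}
L|U_\ell=g_1+\chi(\ell)\ell^{\lambda-1}L .
\end{equation}

\begin{theorem}\label{adicthm}
Let $\ell\geq5$ be prime.
\begin{enumerate}
\item If $\ell\notin\mathcal P$, then $g_0$ is an $\ell$-adic form of weight $2\lambda$, and $a_1(g_0)=1$.
\item If $\ell\in\mathcal P$ and $j\geq1$, then $g_j$ is an $\ell$-adic form of weight $2\lambda$, and $\ell\nmid a_n(g_j)$ for some $n$ prime to $6\ell$.
\item If $\ell\mid\Delta$, then $a_1(g_j)\equiv1\pmod\ell$ for all positive multiples $j$ of some integer.
\end{enumerate}
\end{theorem}

We need three lemmas. In them $\ell\in\mathcal P$. We put $g:=g_1$ if $\ell\nmid\Delta$, and $g:=L$ if $\ell\mid\Delta$. In the second case $\ell=23$, and $L$ is $\ell$-integral with $L|U_\ell=g_1$.

\begin{lemma}\label{modular}
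The series $g_1$ is an $\ell$-adic form of weight $2\lambda$, and $g$ is congruent modulo $\ell$ to a form of weight $\ell-1+2\lambda$. If $\lambda=0$, then $g$ is invariant under $w_2$.
\end{lemma}

\begin{proof}
In the case $p$, the first claim is \cite[Proposition 2.1]{Ch}, which holds for all $\ell\geq5$. For the second we use two facts recalled in \cite[\S2]{Ch}. The series $\sum p((\ell n+1)/24)q^{n/24}$ is congruent modulo $\ell$ to a cusp form $\sum e(n)q^{n/24}$ of weight $(\ell-2)/2$ on $\SL_2(\Z)$ with the multiplier of $\eta^{-\ell}$. Moreover, by \cite[Theorem 1.1]{AAD}, for squarefree $s$ we have
\[
\sum_{d,m\geq1}\leg ds d^{(\ell-5)/2}\leg{12}{m}e(sm^2)q^{dm}\in S_{\ell-3}(\Gamma_0(6)).
\]
By Euler's criterion this form is congruent to $\pm g$ if we take $s=23\ell$ for $\ell\neq23$, and $s=1$ for $\ell=23$.

Now let $\lambda=0$. Normalize the valuation by $v(\ell)=1$. Let $X^{\mathrm{ord}}$ be the ordinary locus, and let $X_{<r}$ be the region where $v(E_{\ell-1})<r$. For $0<r\leq1$ this is the union of $X^{\mathrm{ord}}$ and one annulus $0<v(s)<r$ for each supersingular point, where $s$ is a local parameter. Division by the canonical subgroup gives a finite flat map
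\[
\phi:X_{<1/(\ell+1)}\longrightarrow X_{<\ell/(\ell+1)}
\]
of degree $\ell$, which is $q\mapsto q^\ell$ at infinity \cite[Chapter 3]{Ka1}.

Suppose first that $\ell\nmid\Delta$, and put $u:=\operatorname{Norm}_\phi(\Psi)\cdot\Psi^{-\chi(\ell)}$. We claim that $u$ has no zeros or poles on $X_{<\ell/(\ell+1)}$. The zeros and poles of $\Psi$ are defined over the Hilbert class field of $\Q(\sqrt\Delta)$, which is unramified at $\ell$. If $\ell$ is inert, they have supersingular reduction, so they satisfy $v(E_{\ell-1})\geq1$ and the claim is clear. If $\ell$ splits, they lie in $X^{\mathrm{ord}}$, and their canonical subgroup is the kernel of a prime $\mathfrak l$ above $\ell$. By the theory of complex multiplication, $\phi$ acts on them as the Frobenius element of $\mathfrak l$. This preserves the divisor of $\Psi$, because $\Psi$ is defined over $\Q(\sqrt\Delta)$. The claim follows.

By \eqref{LU}, the $q$-expansion of $u$ is
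\[
\exp\bigl(\gamma\ell\, L|U_\ell-\gamma\chi(\ell)L\bigr)=\exp(\gamma\ell g).
\]
The $q$-expansion principle gives $u\equiv1\pmod\ell$ on $X^{\mathrm{ord}}$. Hence $g=(\gamma\ell)^{-1}\log u$ is analytic there, and $g\equiv(u-1)/(\gamma\ell)\pmod \ell$.

Expand $u=\sum_{n\in\Z}u_ns^n$ on one of the annuli. Since $u$ has no zeros, a single term dominates on the whole annulus. Since $u\equiv1$ on the outer boundary, this term is $u_0$, and $v(u_0)=0$. Thus $v(u_{-n})\geq n\ell/(\ell+1)>1$ for $n\geq2$. So the reduction of $g$ has at most simple poles at the supersingular points, and multiplication by the Hasse invariant gives a form of weight $\ell-1$.

If $\ell\mid\Delta$, take $u:=\Psi=\exp(\gamma g)$, where now $v(\gamma)=1/2$. Its zeros and poles have supersingular reduction and are defined over a field of ramification index $2$, so they lie outside $X_{<1/2}$. As before, $g=\gamma^{-1}\log u$ is analytic on $X^{\mathrm{ord}}$ and has the same reduction as $(u-1)/\gamma$. This time $v(u_{-n})\geq n/2>v(\gamma)$ for $n\geq2$, and the conclusion is the same.

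In either case, the divisor of $\Psi$ is invariant under $w_2$, so $\Psi|w_2=\pm\Psi$. As $w_2$ commutes with $\phi$, we get $u|w_2=\pm u$, and the sign is $+$ because $u\equiv1$. Hence $g|w_2=g$.
\end{proof}

Let $\mathcal M$ be the space of forms $h$ modulo $\ell$ of weight $k:=\ell-1+2\lambda$ with $h|U_3=3^{\lambda-1}h$ and, if $\lambda=-1$, also $h|U_2=2^{\lambda-1}h$. It is stable under $U_\ell\equiv T_\ell$. It contains the reduction of $g$, because $\chi(3)=1$ and $b(3m)=0$, and likewise at $2$ in the case $p$. The next two lemmas adapt the arguments of \cite[\S3]{Ch}.

\begin{lemma}\label{injective}
The operator $U_\ell$ is injective on $\mathcal M$.
\end{lemma}

\begin{proof}
Suppose that $0\neq h\in\mathcal M$ and $h|U_\ell=0$. Then $h$ is not constant, so $\fil(h)=k$. Also $\theta^{\ell-1}h=h$. Put $k_i:=\fil(\theta^ih)$. The first $i$ with $\ell\mid k_i$ is $i=\ell-k$, so for some $s\geq1$ we have
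\[
k_{\ell-k+1}=(\ell+3-k)+(\ell+2-k-s)(\ell-1).
\]
Since $\ell+3-k\in\{4,6\}$ and $\ell\geq11$, this forces $s\leq\ell+2-k$. As $k_{\ell-k+1}\equiv s+1\pmod\ell$, the next $i$ with $\ell\mid k_i$ is $2\ell-k-s$. But $k_{\ell-1}=k<\ell+1$ implies $\ell\mid k_{\ell-2}$, so $2\ell-k-s\leq\ell-2$. Therefore $s=\ell+2-k$.

It follows that $h':=\theta^{2-2\lambda}h$ is a non-zero cusp form of weight $4-2\lambda$. If $\lambda=0$, then $h'|U_3=3h'$, whereas $S_4(\Gamma_0(6))$ is spanned by $D$ and $D|U_3=-3D$. If $\lambda=-1$, then $h'|U_2=4h'$ and $h'|U_3=9h'$, so $h'$ is a multiple of a series $q+4q^2+9q^3+16q^4+\cdots$ up to $O(q^5)$. Modulo $\ell$, the space $S_6(\Gamma_0(6))$ has the basis
\[
q-6q^2+9q^3+4q^4+\cdots,\qquad q^2-6q^4+\cdots,\qquad q+4q^2-9q^3+16q^4+\cdots .
\]
Its elements are determined by their first three coefficients, and the one beginning $q+4q^2+9q^3$ continues with $-56q^4$. Since $\ell\nmid72$, we get $h'=0$, a contradiction.
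\end{proof}

\begin{lemma}\label{nonzero}
We have $g\not\equiv0\pmod\ell$.
\end{lemma}

\begin{proof}
If $\ell\mid\Delta$, then $a_1(g)=1$. So let $\ell\nmid\Delta$, and let $w:=2-2\lambda$ be the weight of $\Phi$. By \eqref{LU},
\[
\Theta:=\ell^{1-w}\bigl(\Phi|T_\ell-\chi(\ell)\ell^{-\lambda}\Phi\bigr)=\theta^{w-1}g+\Phi(\ell z).
\]
This is a meromorphic form of weight $w$ with $\ell$-integral $q$-expansion. Let $\Sigma$ be the set of reductions of the Heegner points of discriminant $\Delta$. It is stable under Frobenius, so by the Eichler--Shimura congruence all poles of $\Theta$ reduce into $\Sigma$. The reduction of $\Theta$ is therefore regular outside $\Sigma$. If $g\equiv0$, then $\Theta\equiv\Phi^\ell/E_{\ell-1}^{w}$, so the reduction of $\Phi$ vanishes at every supersingular point outside $\Sigma$. We show that this is false.

In the case $\omega$, the points of $\Sigma$ are ordinary and $\Phi_\omega=D/\E_2$ vanishes only at the cusps.

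In the cases $p$ and $f$, we have $|\Sigma|\leq12$, and by Lemma \ref{explicit} the numerator of $\Phi$ has at most $24$ zeros modulo $\ell$. There are $\ell-1$ supersingular points, so this settles $\ell\geq41$. It also settles the split primes $29$ and $31$, for which the points of $\Sigma$ are ordinary.

The primes $13$, $19$ and $37$ are inert in $\Q(\sqrt{-24})$, so the points with $J=22$ are supersingular. They have the required property by \eqref{squares} and
\[
H(22)=17^2\cdot23,\qquad C_p(22)=-2^8\cdot3^4\cdot17^2,\qquad C_f(22)=-3\cdot17\cdot59 .
\]

Modulo $17$, the fixed points of $w_3$ and $w_6$ are supersingular and those of $w_2$ are not. The other twelve supersingular points form three free orbits. So the Hasse invariant is $D^4Y$ times a cubic polynomial in $J$, and comparing four coefficients gives
\[
E_{16}\equiv D^4Y(J-6)(J^2+J+3)\pmod{17}.
\]
Thus the points with $J=6$ are supersingular, and we conclude using \eqref{squares} and
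\[
H(6)=-5^2\cdot11\cdot19,\qquad C_p(6)=-2^9\cdot5^3\cdot47,\qquad C_f(6)=-5^2\cdot73. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{adicthm}]
If $\ell\notin\mathcal P$, then the poles of $\Phi$ have supersingular reduction, so $\Phi$ is an $\ell$-adic form of weight $2-2\lambda$ (compare \cite{BO2}). Part (1) follows from
\begin{equation}\label{twist}
g_0\equiv\theta^N\Phi\pmod{\ell^a}\qquad\text{for }N\geq a,\quad N\equiv2\lambda-1\pmod{\varphi(\ell^a)}.
\end{equation}

Let $\ell\in\mathcal P$. By the three lemmas, $g_j$ is an $\ell$-adic form whose reduction $h$ is a non-zero element of $\mathcal M$. Since $U_\ell$ has finite order on $\mathcal M$, part (3) follows as well.

As $\fil(h)=\ell-1+2\lambda$ is prime to $\ell$, we have $\theta h\neq0$. In the case $p$, the form $h$ is an eigenform of $U_2$ and $U_3$, and (2) follows. If $\lambda=0$, then $h$ is an eigenform of $U_3$, so it remains to show that $\theta h$ is not a series in $q^2$.

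Suppose that it is. The map $X_0(12)\to X_0(3)$ given by $z\mapsto2z$ is Galois with group $S_3$, also modulo $\ell$. This group is generated by $z\mapsto z+\frac12$ and the involution of the cover $X_0(12)\to X$. Both fix the differential $dh$. Hence $\theta h=2h'(2z)$ for a meromorphic form $h'$ of weight $2$ and level $3$. By Lemma \ref{modular}, the differential $dh$ is also fixed by $w_2$, so $h'(z)=2h'(2z)$. Since $h'$ has no constant term, it is zero, a contradiction.
\end{proof}

\section{Galois representations and the proof of Theorem \ref{omega}}\label{galois}

Fix $\Delta$ and a modulus $M$ prime to $6$. When $\Delta=-23$ we treat the cases $p$ and $f$ together, and we enlarge $M$ so that $23\mid M$. For a prime $\ell\mid M$ we write $\ell^a\,\|\,M$.

By Theorem \ref{adicthm}, we may view $g_0$ (if $\ell\notin\mathcal P$) or all $g_j$ with $j\geq1$ (if $\ell\in\mathcal P$) as forms modulo $\ell^a$ of one weight $k>a+2$, with $k\equiv2\lambda\pmod{\varphi(\ell^a)}$. Let $\T$ be the $\Z_\ell$-algebra generated by the $T_Q$, for primes $Q\nmid6\ell$, acting on $M_k(\Gamma_0(6))$. For $m$ prime to $6\ell$, M\"obius inversion gives
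\[
b(\ell^jm)\equiv a_1(g_j|W_m)\pmod{\ell^a},\qquad W_m:=\sum_{d\mid m}\mu(d)\chi(d)d^{\lambda-1}T_{m/d}.
\]
The operators $W_m$ are multiplicative in $m$, and
\begin{equation}\label{Wgen}
\sum_{e\geq0}W_{Q^e}Z^e\equiv\frac{1-\chi(Q)Q^{\lambda-1}Z}{1-T_QZ+Q^{2\lambda-1}Z^2}\pmod{\ell^a}.
\end{equation}
In particular, $W_{Q^e}$ is purely periodic in $e$ in the finite ring $\T/\ell^a\T$.

Choose a large and sufficiently divisible even integer $j$. Let $R$ be the product of the $\ell^j$ over the primes $\ell\in\mathcal P$ dividing $M$. For each $\ell\mid M$, put $h:=g_j$ if $\ell\in\mathcal P$, and $h:=g_0$ otherwise. By periodicity,
\begin{equation}\label{base}
c(Rm)\equiv\psi(m)\,a_1(h|W_m)\pmod{\ell^a}\qquad\text{whenever }(m,6M)=1 .
\end{equation}
If $\ell\in\mathcal P$, then $h$ lies in the ordinary part for $T_\ell\equiv U_\ell$, because $j$ is large. If $\ell\notin\mathcal P$ or $\ell\mid\Delta$, then $a_1(h)\equiv1\pmod\ell$.

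Let $\kappa$ be the $\ell$-adic cyclotomic character. Each eigenform in $M_k(\Gamma_0(6))$ has a two-dimensional representation $\rho$ of $G_\Q$, unramified outside $6\ell$ and of determinant $\kappa^{k-1}$. The traces define a continuous class function $t:G_\Q\to\T$ with $t(\mathrm{Frob}_Q)=T_Q$. We need two local properties \cite{Ca,Wi}, both evident for Eisenstein series.
\begin{enumerate}
\item[(G1)] For $r\in\{2,3\}$, inertia at $r$ acts unipotently. If $\sigma_r$ is any lift of Frobenius at $r$, then $U_r^2-t(\sigma_r)U_r+r^{k-1}=0$ on $M_k(\Gamma_0(6))$.
\item[(G2)] If the eigenform is ordinary and $\tau$ lies in an inertia group at $\ell$, then $\rho(\tau)$ has eigenvalues $1$ and $\kappa(\tau)^{k-1}$.
\end{enumerate}
Inside the field cut out by $\kappa$ and all these $\rho$ (for both $p$ and $f$ if $\Delta=-23$), choose a finite Galois extension of $\Q$ such that $t$ and $\kappa$ modulo $\ell^a$ factor through its group $G_\ell$. By Minkowski's theorem, $G_\ell$ is generated by its inertia groups above $2$, $3$ and $\ell$.

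Call a triple $(\sigma,\delta,e)\in G_\Q\times\{\pm1\}\times\Z_{\geq0}$ \emph{admissible} at $\ell$ if either $\ell\nmid\Delta$ or $\delta=\chi(\sigma)$. Define $V(\sigma,\delta,e)\in\T$ by
\begin{equation}\label{Vgen}
\sum_{e\geq0}V(\sigma,\delta,e)Z^e:=\frac{1-\delta^{\lambda}\kappa(\sigma)^{\lambda-1}Z}{1-\delta^{\lambda+1}t(\sigma)Z+\kappa(\sigma)^{2\lambda-1}Z^2}.
\end{equation}
A \emph{word} at $\ell$ is a finite list of admissible triples. It acts by the product $V$ of the corresponding operators. When $\Delta=-23$, the same word acts on both $h_p$ and $h_f$.

\begin{proposition}\label{local}
Choose a word $V_\ell$ at each $\ell\mid M$. Then there are $\gg y/\log y$ integers $m\leq y$ prime to $6$ such that
\[
c(m)\equiv a_1(h|V_\ell)\pmod{\ell^a}\qquad\text{for all }\ell\mid M .
\]
If $\Delta=-23$, this holds for $p$ and $f$ simultaneously.
\end{proposition}

\begin{proof}
We first show, as in \cite{Ch}, that
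\[
G_\Q\longrightarrow(\Z/24\Z)^\times\times\prod_{\ell\mid M}G_\ell
\]
is onto, where the first component is the action on the $24$th roots of unity. Inertia at $\ell$ is trivial in every factor other than $G_\ell$. By (G1), the components of an inertia element at $2$ or $3$ have pairwise coprime orders, so each component separately lies in the image. Hence the image contains every $G_\ell$, and the claim follows.

Let $\iota_1$ be the identity and let $\iota_{-1}$ be complex conjugation. We have $t(\iota_\delta)=1+\delta$ and $\kappa(\iota_\delta)=\delta$, so \eqref{Vgen} gives $V(\iota_\delta,\delta,e)=1$ for all $e$.

Given a triple $(\sigma,\delta,e)$ in $V_\ell$, use Chebotarev's theorem to choose a prime $Q\nmid6M$ whose Frobenius is $\sigma$ in $G_\ell$ and $\iota_\delta$ in every other factor. Then $\chi(Q)=\delta$ and $\psi(Q)=\delta^{\lambda+1}$. By \eqref{Wgen}, the operator $\psi(Q^e)W_{Q^e}$ acts as $V(\sigma,\delta,e)$ at $\ell$, and as $1$ at the other primes dividing $M$.

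Choose distinct primes for all the triples, and let $m_0$ be the product of the powers $Q^e$. By \eqref{base}, we may take $m=Rm_0Q'$ for any prime $Q'\nmid6Mm_0$ with trivial Frobenius. These primes have positive density.
\end{proof}

\begin{lemma}\label{unit}
In each of the three cases, and for each $\ell\mid M$ with $\ell\nmid\Delta$, there is a word $V$ made of triples $(\sigma,1,1)$ such that $\ell\nmid a_1(h|V)$.
\end{lemma}

\begin{proof}
We have $V(\sigma,1,1)=t(\sigma)-\kappa(\sigma)^{\lambda-1}$. So the words in question, including the empty one, span $\T$. By Theorem \ref{adicthm}, the functional $T\mapsto a_1(h|T)$ on $\T$ is non-zero modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Here $\Delta=-8$, so all triples are admissible. For even $e$, formula \eqref{Vgen} gives $V(1,-1,e)=2e+1$, and these numbers cover all classes modulo $\ell^a$. Together with Lemma \ref{unit}, this gives a word $V_\ell$ with $a_1(h|V_\ell)\equiv r\pmod{\ell^a}$ for each $\ell\mid M$. Now apply Proposition \ref{local} with $y=\sqrt x$.
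\end{proof}

\section{Proof of Theorem \ref{main}}\label{large}

From now on $\Delta=-23$. The theorem is a consequence of the following statement about a single prime.

\begin{theorem}\label{pairs}
Let $\ell\mid M$. As $V$ runs over the words at $\ell$, the pair $\bigl(a_1(h_p|V),a_1(h_f|V)\bigr)$ takes every value in $(\Z/\ell^a\Z)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
At each $\ell\mid M$, choose a word which gives the pair $(r_0+r_1,\,r_0-r_1)$. Apply Proposition \ref{local} with $y=\sqrt x$, and use \eqref{evenodd} with $n=(23m^2+1)/24$.
\end{proof}

In this section we prove Theorem \ref{pairs} for $\ell\geq13$, where $h_p$ and $h_f$ are ordinary. It follows at once from the next two lemmas.

\begin{lemma}\label{common}
If $\ell\geq13$, then there is a word $V$ for which $a_1(h_p|V)$ and $a_1(h_f|V)$ are both units.
\end{lemma}

\begin{proof}
For $\ell=23$ the empty word will do, so assume $\ell\neq23$. Call $\tau\in G_\Q$ \emph{basic} if it lies in an inertia group above $2$ or $3$, or if it lies in an inertia group above $\ell$ and $\kappa(\tau)$ is a primitive root modulo $\ell$. The basic elements generate $G_\ell$. By (G1) and (G2), a basic $\tau$ satisfies $(\rho(\tau)-1)(\rho(\tau)-\kappa(\tau)^{k-1})=0$ for every ordinary $\rho$. So on the ordinary part we have, for all $\sigma,\sigma'$ and $n\geq0$,
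\begin{equation}\label{affine}
t(\sigma\tau^n\sigma')=t(\sigma\sigma')+\Bigl(\sum_{i=0}^{n-1}\kappa(\tau)^{i(k-1)}\Bigr)\bigl(t(\sigma\tau\sigma')-t(\sigma\sigma')\bigr).
\end{equation}

Attach a variable $y$ to the exponent $n$. If $\tau$ lies above $2$ or $3$, let $y:=n\in\F_\ell$; then the sum in \eqref{affine} is $y$. If $\tau$ lies above $\ell$, let $y:=\kappa(\tau)^{-n}\in\F_\ell^\times$; then the sum is
\[
\frac{y^{1-2\lambda}-1}{\kappa(\tau)^{2\lambda-1}-1}\pmod \ell,
\]
and $\kappa(\tau^n)^{\lambda-1}\equiv y^{1-\lambda}$. In both cases $y$ takes at least $\ell-1$ values.

Concatenate the two words given by Lemma \ref{unit} for $p$ and for $f$. Write each of their entries $\sigma$, viewed in $G_\ell$, as a product of basic elements, and raise every factor to its own independent exponent. For the resulting family of words $V$, the values $a_1(h_p|V)$ and $a_1(h_f|V)$ modulo $\ell$ are polynomials in the attached variables. Their degrees in each variable are at most $3$ and $1$ respectively.

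Neither polynomial is zero. Indeed $V(1,1,1)=1$, so each of the two original words is recovered by taking its own exponents to be $1$ and the others to be $0$. The product of the two polynomials is therefore non-zero, and has degree at most $4<\ell-1$ in each variable. So it does not vanish for some choice of the exponents.
\end{proof}

\begin{lemma}\label{scalars}
If $\ell\geq13$, then for any $u,u'\in\Z/\ell^a\Z$ there is a word which multiplies $h_p$ by $u$ and $h_f$ by $u'$.
\end{lemma}

\begin{proof}
The pairs $(u,u')$ which occur form a multiplicative monoid. Let $\tau$ lie in inertia at $\ell$, and put $y:=\kappa(\tau)^{-1}$, which can be any unit. By (G2), $t(\tau)$ acts on $h$ as $1+y^{1-2\lambda}$. So by \eqref{Vgen} the monoid contains
\begin{align}
\Bigl(1+(y^3-y^2)\sum_{i=0}^{e-1}y^{3i},\ 1\Bigr)&\qquad\text{from }(\tau,1,e),\label{first}\\
\bigl(1+y^2+y^3,\ -1-2y\bigr)&\qquad\text{from }(\tau,-1,1).\label{second}
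\end{align}
For $\ell=23$, admissibility requires $y$ to be a square in \eqref{first} and a non-square in \eqref{second}.

We first obtain every pair $(u,1)$. If $\ell\equiv1\pmod3$, take $y$ of order $3$. Then the first entry of \eqref{first} is $1+(1-y^2)e$, which is arbitrary. Otherwise we choose $y\not\equiv1\pmod\ell$, and the first entry is
\[
\frac{y+1+y^2s}{y^2+y+1},\qquad s:=y^{3e}.
\]
If $\ell\neq23$, let $y$ generate the units, so that $s$ is an arbitrary unit. We obtain every residue outside a single non-zero class modulo $\ell$, and products give that class too. If $\ell=23$, take $y=4$, so that $s$ is an arbitrary square unit. Then $s\equiv4\pmod{23}$ gives all multiples of $23$, and $s\equiv6\pmod{23}$ gives the full class of the primitive root $7$. These generate all residues.

It now suffices to obtain each $u'$ together with some unit $u$, and for this we use \eqref{second}. The choice $y\equiv-1/2\pmod\ell$, which is a non-square for $\ell=23$, gives every multiple of $\ell$ as $u'$, with $u\equiv9/8$. If $\ell\neq23$, then at least $\ell-5>(\ell-1)/2$ classes of $y$ modulo $\ell$ make both entries units, so the resulting values $u'$ generate all units. If $\ell=23$, the non-square $y\equiv-3$ gives $u\equiv-17$, and $u'$ runs over the full class of the primitive root $5$.
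\end{proof}

\section{The primes $5$, $7$ and $11$}\label{small}

Let $\ell\in\{5,7,11\}$. Ramanujan's congruences make $g_j$ vanish modulo $\ell$ for $j\geq1$ in the case $p$, so the preceding argument is not available. By \eqref{twist} we are led to the reductions of $\Phi_p$ and $\Phi_f$ themselves. In the next two lemmas all forms and representations, and the character $\kappa$, are taken modulo $\ell$.

\begin{lemma}\label{big}
The form $\Phi_f$ has filtration $\ell+1$ and is an eigenform of all $T_Q$ with $Q\nmid6\ell$. Its representation $\rho:G_\Q\to\GL_2(\F_\ell)$ is onto.
\end{lemma}

\begin{proof}
We have $C_f(J)\equiv(J-x_1)^2$ and $H(J)\equiv(J-x_0)(J-x_1)^2$, where
\[
(x_0,x_1)=(-10,-14),\quad(-10,2),\quad(6,7)\qquad\text{for }\ell=5,\ 7,\ 11 .
\]
Thus $\Phi_f\equiv\E_2/(J-x_0)$. This has simple poles at supersingular points, so its filtration is $\ell+1$. Counting points shows that the supersingular values of $J$ are $x_0$ and $x_1$, together with $-14$ when $\ell=11$.

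Consider the weight $2$ forms with signs $(+,-)$ which vanish at the cusps and whose poles are simple and supersingular. This space is stable under the $T_Q$. Dividing by $\E_2$ as in Lemma \ref{explicit}, we see that it is spanned by the forms
\[
\frac{\E_2}{J-x}=q+(x+4)q^2+\bigl(1+(x+10)(x-6)\bigr)q^3+\cdots,
\]
where $x$ is a supersingular value other than $-14$ and $22$. So its elements with $a_3=a_1$ are the multiples of $\Phi_f$. Since $\Phi_f|U_3=\Phi_f$ and $T_Q$ commutes with $U_3$, it follows that $\Phi_f$ is an eigenform.

Expanding $\E_2/(J-x_0)$ gives $a_7\equiv1\pmod5$, $a_5\equiv5\pmod7$ and $a_{13}\equiv7\pmod{11}$. So the image of $\rho$ contains an element whose trace and determinant $(T,N)$ are $(1,2)$, $(5,5)$ and $(7,2)$ respectively. In each case $T\neq0$, the number $T^2-4N$ is a non-square, and $\nu:=T^2/N$ satisfies $\nu\notin\{0,1,2,4\}$ and $\nu^2-3\nu+1\neq0$. By (G1), the element $\rho(\sigma_3)$ has $(T,N)=(4,3)$, for which $T\neq0$ and $T^2-4N$ is a non-zero square. By Serre's criterion \cite[Proposition 19]{Se1}, a subgroup with such elements contains $\SL_2(\F_\ell)$. Finally, $\det\rho=\kappa$ is onto.
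\end{proof}

Let $\rho_1,\dots,\rho_s$ be the semisimple representations attached to the systems of eigenvalues in the module generated by $\Phi_p$ under the $T_Q$.

\begin{lemma}\label{separate}
There is $\sigma\in G_\Q$ with $\rho(\sigma)=-1$ and $\rho_i(\sigma)=1$ for all $i$.
\end{lemma}

\begin{proof}
Each $\rho(\ker\rho_i)$ is normal in $\GL_2(\F_\ell)$, so it consists of scalars or contains $\SL_2(\F_\ell)$. Suppose that all of them contain $\SL_2(\F_\ell)$. As this group is perfect, taking commutators shows that $\rho(\bigcap_i\ker\rho_i)$ contains it too, and we are done.

Suppose instead that some $\rho(\ker\rho_i)$ consists of scalars. Then $\PGL_2(\F_\ell)$ is a quotient of the projective image of $\rho_i$. By Dickson's classification, and since all automorphisms of $\PGL_2(\F_\ell)$ are inner, $\rho_i$ is a twist of $\rho$. As $\det\rho_i=\kappa^3$, we have $\rho_i\cong\rho\otimes\kappa\varepsilon$ with $\varepsilon^2=1$. By (G1), the character $\varepsilon$ is unramified outside $\ell$, so it is trivial or equal to $\leg{\cdot}{\ell}$.

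Let $h'$ be an eigenform belonging to $\rho_i$ in the module generated by $\Phi_p$. Like $\Phi_p$, it satisfies $h'|U_2=2h'$, $h'|U_3=3h'$ and $h'|U_\ell=0$. So (G1) gives $\tr\rho_i(\sigma_2)=6$ and $\tr\rho_i(\sigma_3)=12$. Hence $\varepsilon(3)=1$ and $\tr\rho(\sigma_2)=3\varepsilon(2)$. Applying (G1) to $\Phi_f$, we find
\[
a_4(\Phi_f)-3\varepsilon(2)a_2(\Phi_f)+2\equiv0\pmod\ell .
\]
If $\varepsilon(2)=1$, then by \eqref{expansions} the left side is $-2^{14}$. So $\varepsilon(2)=-1$ and $\varepsilon(3)=1$, which forces $\ell=11$.

For $\ell=11$ we have $a_2(\Phi_f)\equiv-1$, and the recurrence from (G1) gives $a_{2^e}(\Phi_f)\equiv(-1)^e$. Since $-2^6\equiv2$ and $3^6\equiv3\pmod{11}$, comparison of coefficients shows that $h'$ is a multiple of $\theta^6\Phi_f$. This form has filtration $12+6\cdot12=84$. On the other hand, $H(J)^2\equiv(J-6)^2(J-7)^4$ has zeros of order at most $4$, so
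\[
\fil(h')\leq\fil(\Phi_p)\leq4+4\cdot10=44 .
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs} for $\ell=5,7,11$]
Take $\sigma$ from Lemma \ref{separate}. Replacing it by a limit point of the sequence $\sigma^{\ell^{n!}}$, we may assume that it has finite order prime to $\ell$ under $\kappa$ and under all the $\ell$-adic representations of Section \ref{galois}. Let $N$ be an even common multiple of these orders which is prime to $\ell$. Since $\kappa(\sigma)\equiv\det\rho(\sigma)=1\pmod\ell$, we have $\kappa(\sigma)=1$.

Let $N\mid e$. If $\sigma$ has eigenvalues $\zeta,\zeta^{-1}$ in the representation of an eigenform, then by \eqref{Vgen} the operator $V(\sigma,\delta,e)$ acts on that eigenform as $1+2e$ if $\zeta=-\delta$, and as $1$ otherwise. Hence
\[
V(\sigma,\delta,e)=1+2eP_\delta,\qquad P_\delta:=\frac{V(\sigma,\delta,N)-1}{2N}\in\T,
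\]
where $P_\delta$ is the projector onto the eigenforms with $\zeta=-\delta$.

By \eqref{twist}, the residual representations occurring in $h_f$ and $h_p$ modulo $\ell$ are twists of $\rho$ and of the $\rho_i$ by powers of $\kappa$. So $\sigma$ acts in them as $-1$ and as $1$ respectively. Roots of unity of order prime to $\ell$ are determined by their reductions, and therefore
\[
h_p|P_1\equiv0,\qquad h_p|P_{-1}\equiv h_p,\qquad h_f|P_1\equiv h_f,\qquad h_f|P_{-1}\equiv0\pmod\ell .
\]

Now take $V=V(\sigma,-1,e)V(\sigma,1,e')$ with $e,e'$ divisible by $N$. The pair $\bigl(a_1(h_p|V),a_1(h_f|V)\bigr)$ is a polynomial in $(e,e')$ over $\Z/\ell^a\Z$, and it is congruent coefficientwise modulo $\ell$ to $(1+2e,\,1+2e')$. By Hensel's lemma it is a bijection of $(\Z/\ell^a\Z)^2$. The multiples of $N$ cover all classes modulo $\ell^a$, so every pair is attained.
\end{proof}

\end{document}
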